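\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\Lb}{\underline{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[The null condition on surfaces]{The null condition on surfaces: quadratic area growth is the threshold for global existence}
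\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider quasilinear wave systems satisfying the quadratic and cubic null conditions on a surface with an end $dr^2+\alpha^2r^{2\beta}d\theta^2$. If the surface is non-trapping and $\beta\ge1$, small solutions are global and scatter. This extends Alinhac's theorem from the flat plane to curved backgrounds, with no smallness or symmetry of the metric on a compact set. If $\beta<1$, we exhibit a semilinear null-form system and a compactly supported datum all of whose positive multiples blow up.

The usual integrated local energy estimate fails in two dimensions. We replace it by a conformal energy estimate which needs only qualitative local decay.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model problem}
Let $(M,g)$ be a smooth, complete, connected surface which, outside a compact set, is isometric to $(r_0,\infty)\times\mathbb S^1$ with
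\begin{equation}\label{metric}
g=dr^2+f^2d\theta^2,\qquad f=\alpha r^\beta,\qquad \alpha,\beta>0.
\end{equation}
The area of a ball of large radius $R$ is comparable to $R^{1+\beta}$. The end is a flat cone if $\beta=1$, and it is Euclidean if $\alpha=\beta=1$. We call $M$ \emph{non-trapping} if every geodesic leaves every compact set.

After rescaling we may assume $r_0<1$. We call $\{r\ge1\}$ \emph{the end}, and we redefine $r$ on its complement so that $r$ is smooth and positive on $M$, $|\nabla r|\le1$, and $r<1$ off the end. We keep the notation $f=\alpha r^\beta$ on all of $M$.

Let $\p$ be the covariant derivative of $-dt^2+g$ and $\Box=-\p_t^2+\Delta_g$. For $\phi:[0,\infty)\times M\to\R^m$ we study
\begin{equation}\label{eq}
\begin{gathered}
-\Box\phi=F:=H^{\mu\nu}(x,\phi,\p\phi)\,\p^2_{\mu\nu}\phi+G(x,\phi,\p\phi),\\
(\phi,\p_t\phi)_{|t=0}=(\phi_0,\phi_1).
\end{gathered}
\end{equation}
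Put $\Theta=f^{-1}\p_\theta$ and $\omega=dt-dr$. We make two assumptions on $H(x,z,p)$ and $G(x,z,p)$ for $(z,p)$ in a fixed neighborhood of $0$.
\begin{itemize}
\item[(H1)] They are smooth, $H^{\mu\nu}=H^{\nu\mu}$ are symmetric matrices, $H=O(|p|)$ and $G=O(|p|^2)$. On the end, written in the frame $(\p_t,\p_r,\Theta)$, they have bounded derivatives of all orders with respect to $r\p_r,\p_\theta,\p_z,\p_p$.
\item[(H2)] On the end, for $\xi\in\R^m$,
\[
H^{\mu\nu}(x,z,\omega\otimes\xi)\,\omega_\mu\omega_\nu=O(|\xi|^3),\qquad G(x,z,\omega\otimes\xi)=O(|\xi|^4).
\]
\end{itemize}
Condition (H2) consists of the quadratic and the cubic null conditions. It holds for the classical null forms, for wave maps, and for timelike minimal graphs over $\R\times M$.

The null condition gives global small solutions on $\R^{1+3}$ by the works of Christodoulou \cite{Ch} and Klainerman \cite{Kl}, and on $\R^{1+2}$ by the work of Alinhac \cite{Al}. The first of these results has been extended to variable metrics \cite{WY,Ya1,Ya2}. We know of no such extension of the second, even to compactly supported perturbations of the flat metric. The purpose of this article is to prove one, and to determine for which exponents $\beta$ it holds.

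\subsection{Main results}
We write $\la s\ra=1+|s|$ and $\|\cdot\|=\|\cdot\|_{L^2(M)}$.

\begin{theorem}\label{thm1}
Let $M$ be non-trapping, $\beta\ge1$ and $0<\kappa\le\frac12$, and assume \textup{(H1)--(H2)}. There exist $N_0\in\mathbb N$ and $\e_0,C>0$ such that, if $\phi_0,\phi_1\in C_c^\infty(M)$ satisfy
\begin{equation}\label{small}
\sum_{k\le N_0}\big(\|r^{N_0}\nabla^k\phi_0\|+\|r^{N_0}\nabla^k\phi_1\|\big)\le\e\le\e_0,
\end{equation}
then \eqref{eq} has a global smooth solution, and
\begin{equation}\label{decay}
|\phi|\le C\e f^{-\frac12}\la t-r\ra^{-\frac12+\kappa},\qquad |\p\phi|\le C\e f^{-\frac12}\la t-r\ra^{-1+\kappa}.
\end{equation}
Moreover, $\|\p(\phi-\phi_+)(t)\|\to0$ as $t\to\infty$ for some finite energy solution of $\Box\phi_+=0$.
\end{theorem}

For the converse we use the bilinear null forms
\[
Q_0(V,W)=\nabla V\cdot\nabla W-V_tW_t,\qquad Q_1(V,W)=\chi\,(V_t\,\Theta W-W_t\,\Theta V).
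\]
Here $\chi$ is a cutoff which equals $1$ on the end and is supported where \eqref{metric} holds.

\begin{theorem}\label{thm2}
Let $0<\beta<1$. There exist $V_1\in C_c^\infty(M)$ and a smooth function $a:M\to\mathbb C$, rapidly decreasing with all its derivatives, with the following property. For every $\e>0$, the system for $(V,W)\in\R\times\mathbb C$
\begin{equation}\label{ex}
\begin{aligned}
-\Box V&=0,\\
-\Box W&=Q_0(W,W)-iQ_1(V,W)+a(x)e^{-W}Q_0(V,V),
\end{aligned}
\end{equation}
with $(V,V_t,W,W_t)_{|t=0}=(0,\e V_1,0,0)$ has no global smooth solution. For small $\e$ the lifespan is at most $\e^{-C}$.
\end{theorem}

Since \eqref{ex} satisfies (H1)--(H2), the two theorems give a characterization.

\begin{corollary}
Let $M$ be non-trapping. The following are equivalent.
\begin{enumerate}
\item[(i)] For every system satisfying \textup{(H1)--(H2)}, all sufficiently small multiples of any $C_c^\infty$ datum give global smooth solutions.
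\item[(ii)] The area of balls grows at least quadratically, that is, $\beta\ge1$.
\end{enumerate}
\end{corollary}

\begin{remark}
The case $\alpha=\beta=1$ contains every non-trapping metric on $\R^2$ which is Euclidean outside a compact set. There \eqref{decay} gives $|\p\phi|\lesssim\e\la t\ra^{-1/2}$, the rate of free waves. The constants in Theorem~\ref{thm1} do not depend on the support of the data. We make no attempt to minimize $N_0$.
\end{remark}

\begin{remark}
Theorem~\ref{thm1} uses that \eqref{metric} is exact outside a compact set. We do not treat metrics which only approach \eqref{metric}, nor trapping. Theorem~\ref{thm2} needs no assumption on geodesics.
\end{remark}

In the flat plane, earlier results are due to Godin \cite{Go} and Katayama \cite{Ka}, and Alinhac's theorem has been generalized in \cite{CLM,Zha}, among other works. The closest nonlinear results beyond the plane are those of Hou, Yin and Yuan \cite{HYY1,HYY2}. They prove global existence for the flat operator outside a star-shaped obstacle with the Dirichlet condition; see also \cite{HY}. For linear waves on curved two-dimensional backgrounds, Gautam \cite{Ga} obtains sharp late-time asymptotics for small, radially symmetric, stationary perturbations. He also explains why integrated local energy decay with a zeroth order term fails in this dimension.

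\subsection{Comparison between $\beta\ge1$ and $\beta<1$}
The threshold can be seen heuristically. Let $V$ be a radial outgoing pulse of unit width, so that $V_t\sim\e f^{-1/2}$. In the equation $-\Box U=-iQ_1(V,U)$, the mode $e^{in\theta}$ feels the attractive potential $kV_t-k^2$, where $k=n/f$. For the best choice of $k$ it has size $\e^2/f$. While the pulse travels from $r$ to $2r$, such a potential amplifies the mode by about $\exp(c\e\sqrt{r/f})$. This factor is bounded if $\beta\ge1$, and it exceeds every power of $r$ if $\beta<1$.

The same mechanism was found by Anderson and Zbarsky \cite{AZ} for non-decaying plane waves, where it gives linear growth $e^{c\sqrt t}$. In Theorem~\ref{thm2} the pulse is small and disperses. We turn the growth into blow-up with Nirenberg's substitution $U=e^W$ (see \cite{Kl80}).

\subsection{New ingredients}
The proof of Theorem~\ref{thm1} commutes only with $\p_t$ and a truncated rotation. It rests on three points.

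First, Morawetz's conformal multiplier \cite{Mo} extends to $M$ in such a way that the errors of uncertain sign are compactly supported and essentially involve only $\p\phi$. Qualitative local decay then bounds the conformal energy by an arbitrarily small power of $t$.

Second, a $TT^*$ argument turns this bound into a space-time estimate for $\p_t\phi$. Combined with an elliptic estimate, it makes $\p\phi$ integrable in time inside the light cone.

Third, the top order energy is allowed to grow like $t$. The rate does not depend on the number of derivatives, so the usual interpolation argument recovers almost sharp decay.

The remaining tools are known. We use Alinhac's ghost weight \cite{Al} and integration along null rays as in \cite{LR}. In the flat plane, the conformal energy is combined with an $L^2$ bound on the solution by Wong \cite{Wo}, and with both such a bound and the ghost weight by Dong, Ma and Yuan \cite{DMY}.

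\subsection{Organisation}
Section~\ref{s2} contains the notation and the linear estimates. Theorem~\ref{thm1} is proved in Section~\ref{s3} and Theorem~\ref{thm2} in Section~\ref{s4}.

\section{Preliminaries}\label{s2}
In this section and the next, $M$ is non-trapping and $\beta\ge1$. In particular $f\gtrsim r$ and $M$ has bounded geometry.

\subsection{Notation}
We set $M_\rho=\{r\le\rho\}$, $\tau_-=\la t-r\ra$ and $\tau_+=\la t+r\ra$. The norm $|\p\phi|$ is taken with respect to $dt^2+g$. A \emph{free wave} is a finite energy solution of $\Box\phi=0$. On the end we put
\[
L=\p_t+\p_r,\qquad \Lb=\p_t-\p_r,\qquad \bp=(L,\Theta).
\]
For every $\beta>0$, the function $\Psi=f^{1/2}\phi$ satisfies on the end
\begin{equation}\label{Psi}
L\Lb\Psi=f^{-2}\p_\theta^2\Psi+q\Psi-f^{\frac12}\Box\phi,\qquad q=\frac{\beta(2-\beta)}{4r^2}.
\end{equation}

Let $\Omega=\chi\p_\theta$. Let $Z$ be a finite family of time-independent vector fields which spans the tangent space of $\R\times M$ at each point, and whose non-zero members on the end are $\p_t,\p_r,\p_\theta$. We write $|u|_k=\sum_{|J|\le k}|Z^Ju|$. For $\p\phi$ and $\bp\phi$ this is applied to components, taken in the frame $(\p_t,\p_r,\Theta)$ on the end. Note that $[\p_r,\Theta]=-\beta r^{-1}\Theta$ and $|Z\phi|\lesssim f|\p\phi|$.

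A \emph{slab} is a time interval $I$ with $1\le|I|\le2$, and $t_I=\inf I$. A \emph{cylinder} is a set $I\times\{s\le r\le s+1\}$ with $s\ge1$, or $I\times M_2$. On a slab, for fixed $x$, and on a cylinder, the weights $r,f,\tau_\pm$ are comparable to constants. The \emph{wave zone} and the \emph{interior} are
\[
\W=\{r\ge\max(1,t/2)\},\qquad \I=\{r\le1+t/2\},
\]
with time slices $\W_t$ and $\I_t$. We have $r\simeq\tau_+$ in $\W$ and $\tau_-\simeq\tau_+\simeq\la t\ra$ in $\I$.

Our low order norm is
\[
\N(t)=\|\phi\|+\|\tau_-\p\phi\|+\|\tau_+\bp\phi\|_{L^2(r\ge1)}.
\]
Since $f$ is increasing, for $s\ge1$ and $\lambda>0$ we have
\begin{equation}\label{trace}
f(s)\int_{\mathbb S^1}u(s,\theta)^2d\theta\le\int_{\{s\le r\le s+\lambda\}}\big(\lambda^{-1}u^2+2|u||\p_ru|\big).
\end{equation}
Taking $\lambda=\la t-s\ra/2$, and using the Poincar\'e inequality on $M_1$, we get
\begin{equation}\label{phi}
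\sup_{r\ge1}\,(f\tau_-)^{\frac12}\|\phi(t,r,\cdot)\|_{L^2(\mathbb S^1)}+\la t\ra^{\frac12}\|\phi\|_{L^2(M_1)}\lesssim\N(t).
\end{equation}

\subsection{Null structure and calculus inequalities}
Below, $c$ stands for various functions of $(x,\phi,\p\phi)$ with the derivative bounds in (H1).

\begin{lemma}\label{null}
On the end, $H^{\mu\nu}\p^2_{\mu\nu}=H_\omega\p_t^2+\sum_DH_DD$, where $H_\omega=H^{\mu\nu}\omega_\mu\omega_\nu$ and $D$ ranges over
\[
L\p_t,\quad\Theta\p_t,\quad L^2,\quad\Theta L,\quad\Theta^2,\quad r^{-1}\p_t,\quad r^{-1}\p_r,\quad r^{-1}\Theta.
\]
Schematically,
\[
H_\omega=c\,\bp\phi+c\,(\p\phi)^3,\qquad H_D=c\,\p\phi,\qquad G=c\,\p\phi\,\bp\phi+c\,(\p\phi)^4.
\]
Moreover $|D\phi|_k\lesssim|\bp\phi|_{k+1}+r^{-1}|\p\phi|_{k+1}$. If $|\phi|_k+|\p\phi|_k$ is small, then
\begin{equation}\label{Fnull}
|F|_k\lesssim|\p\phi|_{k+1}\big(|\bp\phi|_{k+1}+r^{-1}|\p\phi|_{k+1}+|\p\phi|_{k+1}^3\big).
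\end{equation}
\end{lemma}

\begin{proof}
Substitute $\p_r=L-\p_t$ in the Hessian; the connection coefficients of the frame are $0$ or $\pm\beta/r$. In this frame $\p\phi=\omega\otimes\phi_t+(0,L\phi,\Theta\phi)$, so the expressions for $H_\omega$ and $G$ follow from (H2) and Taylor's formula. The estimates follow from the Leibniz rule.
\end{proof}

We recall standard inequalities (see \cite[Chapter 13]{Ta}) on the domains $I$, $I\times\mathbb S^1$, cylinders with coordinates $(t,r,\theta)$, or $I$ times a unit ball. Let $\Gamma$ denote the coordinate derivatives and $\|\cdot\|_k$ the $H^k$ norm. For $N\ge6$, $2\le k\le N$, $|J|\le N$ and small $\phi,\p\phi$,
\begin{equation}\label{GN}
\|u\|_{C^4}\lesssim\|u\|_0^{1-6/N}\|u\|_N^{6/N},
\end{equation}
\begin{equation}\label{Moser}
\begin{aligned}
\|uv\|_k&\lesssim\|u\|_{L^\infty}\|v\|_k+\|v\|_{L^\infty}\|u\|_k,\\
\|[\Gamma^J,u]v\|_0&\lesssim\|\Gamma u\|_{L^\infty}\|v\|_{N-1}+\|v\|_{L^\infty}\|u\|_N,\\
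\|cu\|_k&\lesssim\|u\|_k+\|u\|_{L^\infty}\big(\|\Gamma\phi\|_{k-1}+\|\p\phi\|_k\big).
\end{aligned}
\end{equation}
In the last line, $\|\Gamma\phi\|_{k-1}\lesssim f\|\p\phi\|_k$. The factor $f$ is needed only if $\p_\theta$ is among the $\Gamma$.

\subsection{Local energy decay in the mean}
The next lemma is the only place where non-trapping is used.

\begin{lemma}\label{mean}
For every $\eta>0$ there exists $\ell\ge1$ such that all free waves satisfy
\[
\int_0^\ell\|\p\phi\|_{L^2(M_1)}^2dt\le\eta\,\ell\,\|\p\phi(0)\|^2.
\]
\end{lemma}

\begin{proof}
\emph{High frequencies.} Since $f'>0$, a geodesic which exits $M_2$ never returns. By non-trapping and compactness, each unit speed geodesic spends time at most some $T_1$ in $M_2$. We claim that for each $\ell_1$ there is $\Lambda$ such that
\begin{equation}\label{high}
\int_0^{\ell_1}\|\p\phi\|_{L^2(M_1)}^2dt\le(T_1+1)\|\p\phi(0)\|^2
\end{equation}
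for free waves spectrally supported in $\{-\Delta\ge\Lambda\}$. Otherwise there are free waves $\phi_n$ violating \eqref{high}, with $\|\p\phi_n\|=1$ and $\sup_t\|\phi_n\|\to0$. The microlocal defect measure of a subsequence of $\p\phi_n$ has mass at most $1$ at each time, and it is transported by the geodesic flow \cite{Ge,Le}. Hence the left side of \eqref{high} has upper limit at most $T_1$, a contradiction. We fix $\ell_1=4(T_1+1)/\eta$ and the corresponding $\Lambda$.

\emph{Low frequencies.} The operator $-\Delta$ has no eigenvalue. Indeed, $0$ is excluded because $M$ has infinite area. On the end, the Fourier modes of $f^{1/2}u$, for an eigenfunction $u$ with eigenvalue $\lambda>0$, are $L^2$ solutions of $-\psi''+(n^2f^{-2}-q)\psi=\lambda\psi$. The potential is integrable, so they vanish, and $u=0$ by unique continuation.

Let $\Pi=\mathbf 1_{-\Delta<\Lambda}$. By elliptic regularity, $\mathbf 1_{M_1}\Pi$ and $\mathbf 1_{M_1}\nabla(-\Delta)^{-1/2}\Pi$ are compact on $L^2$. The RAGE theorem \cite[Theorem XI.115]{RS} states that if $\mathcal A$ is compact and $P$ is self-adjoint without eigenvalues, then $\ell^{-1}\int_0^\ell\|\mathcal Ae^{\pm itP}u\|^2dt\to0$ uniformly for $\|u\|\le1$. With $P=\sqrt{-\Delta}$, this gives the lemma for $\Pi\phi$, with constant $\eta/4$, for all large $\ell$. Take $\ell$ to be a large multiple of $\ell_1$, and apply \eqref{high} to $(1-\Pi)\phi$ on consecutive intervals.
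\end{proof}

We will localize such estimates as follows. Let $-\Box\phi=F$ and $t_0\ge16$. Multiply the data at time $t_0$ by a smooth function of $r/t_0$ which equals $1$ on $M_{t_0/4}$ and is supported in $M_{t_0/2}$, and replace $F$ by $F\mathbf 1_{r\le t_0/4}$. By finite speed of propagation, the resulting solution $\tilde\phi$ satisfies
\begin{equation}\label{loc}
\tilde\phi=\phi\ \text{ on }\ [t_0,\tfrac98t_0]\times M_{t_0/8},\qquad\|\p\tilde\phi(t_0)\|\lesssim t_0^{-1}\N(t_0).
\end{equation}

\subsection{Conformal energy estimate}
Let $X=r\nabla r$ and
\[
\K\phi=(1+t^2+r^2)\phi_t+2tX\phi+\beta t\phi.
\]

\begin{proposition}\label{conf}
Let $-\Box\phi=F$, with $\phi$ smooth and compactly supported in space. For every $\eta>0$,
\[
\N(t)^2\le C_\eta\la t\ra^\eta\Big(\N(0)^2+\int_0^t\mathcal S(s)\,ds\Big),\qquad\mathcal S=\|\tau_+F\|^2+\int_M|F||\K\phi|.
\]
\end{proposition}

\begin{proof}
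\textbf{Step 1.} Identities. Define
\[
\mathcal C=\int_M\Big(\tfrac12(1+t^2+r^2)|\p\phi|^2+2t\phi_tX\phi+\beta t\phi\phi_t-\tfrac\beta2\phi^2\Big).
\]
Integration by parts gives
\begin{multline*}
\mathcal C'=\int_MF\,\K\phi+t\int_M\Big((1+\beta-\dv X)\phi_t^2\\+(1-\beta+\dv X)|\nabla\phi|^2-2\nabla X(\nabla\phi,\nabla\phi)\Big).
\end{multline*}
On the end, $\nabla X=\operatorname{diag}(1,\beta)$ and $\dv X=1+\beta$. The last integrand therefore equals $2(1-\beta)(\Theta\phi)^2\le0$ there. Next set
\begin{multline*}
\G^2=\|\p\phi\|^2+\|t\phi_t+X\phi+\beta\phi\|^2+\|t\nabla\phi+\phi_tX\|^2\\
+\int_M\big((r^2-|X|^2)\phi_t^2+r^2|\nabla\phi|^2-(X\phi)^2\big).
\end{multline*}
The last integrand is non-negative, and equals $r^2(\Theta\phi)^2$ on the end. There we also have
\[
(t\phi_t+r\phi_r)+(t\phi_r+r\phi_t)=(t+r)L\phi,\qquad(t\phi_t+r\phi_r)-(t\phi_r+r\phi_t)=(t-r)\Lb\phi.
\]
On $M_1$ the vector field $X$ is bounded. It follows that $\N\simeq\|\phi\|+\G$, uniformly in $t$. Using $2\int\phi X\phi=-\int(\dv X)\phi^2$, we find
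\begin{align*}
2\mathcal C&=\G^2+\beta\int_{M_1}(\dv X-1-\beta)\phi^2,\\
t\frac d{dt}\|\phi\|^2&=2\int_M\phi\,(t\phi_t+X\phi+\beta\phi)+\int_M(\dv X-2\beta)\phi^2\\
&\le2\|\phi\|\G+C\|\phi\|_{L^2(M_1)}^2,
\end{align*}
where we used $\beta\ge1$ again.

\textbf{Step 2.} Iteration. Let $0<\eta<1$ and $y=\G^2+\eta^2\|\phi\|^2$, so that $y\lesssim\N^2\lesssim\eta^{-2}y$. In this step $C$ is independent of $\eta$. For $t\ge1$, Step 1 yields
\[
y'\le2\mathcal S+\eta t^{-1}y+Ct\|\p\phi\|_{L^2(M_1)}^2+Ct^{-1}\|\phi\|_{L^2(M_1)}^2.
\]
By \eqref{phi}, the last term is at most $\eta t^{-1}y$ for $t\ge t_*$, if $t_*$ is large. Let $\ell$ be given by Lemma~\ref{mean} with $\eta^3$ in place of $\eta$, and enlarge $t_*$ so that $t_*\ge16\ell$. For $t\ge t_*$ and $t\le t'\le t+\ell$, Lemma~\ref{mean}, \eqref{loc} and Duhamel's formula give
\[
\int_t^{t'}s\|\p\phi\|_{L^2(M_1)}^2ds\le C\eta\ell t^{-1}y(t)+C\ell^2t\int_t^{t'}\|F\|^2ds.
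\]
Hence
\[
y(t')\le e^{C\eta\ell/t}\Big(y(t)+C\ell^2\int_t^{t'}\mathcal S\,ds\Big).
\]
Iterating over steps of length $\ell$, we obtain $y(t)\le C_\eta t^{C\eta}\big(y(t_*)+\int_{t_*}^t\mathcal S\big)$. On $[0,t_*]$ we have $\N\simeq\|\phi\|+\|r\p\phi\|$, and the energy inequality with weight $r^2$ applies. Replacing $\eta$ by $\eta/C$ completes the proof.
\end{proof}

\begin{corollary}\label{TT}
For every $\eta>0$, free waves satisfy
\[
\int_0^\ell\|r^{-1}\phi_t\|^2dt\le C_\eta\ell^\eta\|\p\phi(0)\|^2\qquad\text{for all }\ell\ge1.
\]
\end{corollary}

\begin{proof}
Let $\mathcal U(t)$ be the unitary wave group on the energy space, and let $\mathcal A(\phi_0,\phi_1)=r^{-1}\phi_1$. The free wave with data $\mathcal A^*u=(0,r^{-1}u)$ has $\N(0)\lesssim\|u\|$. Since $r\tau_-\gtrsim\la t\ra$, Proposition~\ref{conf}, density and time reversal give $\|\mathcal A\,\mathcal U(t)\mathcal A^*\|\lesssim\la t\ra^{-1+\eta}$. By Schur's test, the kernel $\mathcal A\,\mathcal U(t-s)\mathcal A^*$ defines an operator of norm $O(\ell^\eta)$ on $L^2([0,\ell]\times M)$. The claim follows by $TT^*$.
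\end{proof}

\subsection{An elliptic estimate}

\begin{lemma}\label{ell}
There exists $0<\gamma\le\frac12$ such that, for $u\in C_c^\infty(M)$ and $2\le2\rho\le\rho'$,
\[
\|\nabla u\|_{L^2(M_\rho)}\lesssim(\rho/\rho')^\gamma\|\nabla u\|+\rho'\|\Delta u\|_{L^2(M_{\rho'})}.
\]
\end{lemma}

\begin{proof}
On $M_{\rho'}$ write $u=u_0+u_1$, with $u_0$ harmonic and $u_1\in H^1_0(M_{\rho'})$. From \eqref{trace} and the Poincar\'e inequality on $M_1$ we get $\|u_1\|\lesssim\rho'\|\nabla u_1\|$. Hence $\|\nabla u_1\|\lesssim\rho'\|\Delta u\|_{L^2(M_{\rho'})}$. Put $E(s)=\int_{M_s}|\nabla u_0|^2$, so that $E(\rho')\le\|\nabla u\|^2$.

If $\beta=1$, we use hole filling. Caccioppoli's inequality, and Poincar\'e's inequality on the connected annulus $\{s\le r\le2s\}$, give $E(s)\le C(E(2s)-E(s))$. Thus $E(s)\le\frac C{C+1}E(2s)$, and we iterate.

If $\beta>1$, put $j(s)=\int_{\mathbb S^1}u_0(s,\theta)^2d\theta$. Then $fj'=2E$, and therefore
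\[
\rho^{1-\beta}E(\rho)\lesssim j(\rho')=\int_{\mathbb S^1}u(\rho',\theta)^2d\theta\le\|\nabla u\|^2\int_{\rho'}^\infty\frac{dr}f\lesssim(\rho')^{1-\beta}\|\nabla u\|^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{s3}

\subsection{Bootstrap setting}
With $\gamma$ from Lemma~\ref{ell}, we fix
\[
\delta=\min(\gamma,\kappa)/100,\qquad\sigma=3\delta/2,\qquad N\ge12(\beta+2)/\delta,
\]
and we define
\[
A(t)^2=\sum_{j\le N}\|\p\p_t^j\phi\|^2,\qquad B(t)^2=\sum_{j+k\le N}\|\p\p_t^j\Omega^k\phi\|^2.
\]

By the local theory for symmetric quasilinear wave systems \cite{HKM,Ho}, there is a smooth solution with compact spatial support. It continues as long as $\phi,\p\phi$ stay small and $\p^2\phi$ stays bounded. If $N_0$ is large in terms of $N$ and $\beta$, then \eqref{small} and the standard weighted energy estimates show that it exists beyond $t=1$, with
\begin{equation}\label{init}
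\N+B+\sup_Mr^2f^{\frac12}|\phi|_5\lesssim\e\qquad\text{on }[0,1].
\end{equation}

Let $\e_1=C_0\e$, with $C_0$ large and then $\e$ small. Let $T_*>1$ be the supremum of the times up to which the solution exists and
\begin{equation}\label{boot}
\N(t)\le\e_1\la t\ra^\delta,\qquad B(t)\le\e_1\la t\ra,\qquad|\phi|+f^{\frac12}|\p\phi|_1\le\e^{\frac12}.
\end{equation}

\begin{proposition}\label{main}
We have $T_*=\infty$.
\end{proposition}

We work on $[0,T]$, where $1\le T<T_*$, and all slabs lie in $[0,T]$. Implicit constants are independent of $C_0$, $\e$ and $T$. We begin by recovering the derivatives missing from $A$ and $B$.

\begin{lemma}\label{reg}
On every slab $I$,
\[
\sum_{k=1}^{N+1}\|\p^k\phi\|_{L^2(I\times M)}\lesssim\|A\|_{L^2(I)},\qquad\big\||\p\phi|_N\big\|_{L^2(I\times M)}\lesssim\|B\|_{L^2(I)}.
\]
\end{lemma}

\begin{proof}
Apply $\|\nabla^{k+2}u\|\lesssim\|\Delta u\|_{H^k}+\|\nabla u\|$ to $u=\p_t^j\phi$, use $\Delta\phi=\phi_{tt}-F$, and induct on $k$. This gives
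\[
\|\p\phi\|_{H^N(I\times M)}\lesssim\|A\|_{L^2(I)}+\|F\|_{H^{N-1}(I\times M)}.
\]
By \eqref{Moser} on unit balls and \eqref{boot}, the last term is $O(\e^{1/2})\|\p\phi\|_{H^N(I\times M)}$ and is absorbed. This proves the first bound, and the second one on $M_1$.

On the end we have $\p_r\phi_t=\p_t\phi_r$ and
\[
\p_r\Theta\phi=f^{-1}\Omega\phi_r-\tfrac\beta r\Theta\phi,\qquad\p_r\phi_r=\p_t\phi_t-\tfrac\beta r\phi_r-f^{-1}\Omega\Theta\phi-F.
\]
So each $\p_r$ acting on $\p\phi$ can be traded for $\p_t$ or $\Omega$, at the cost of $|F|_{N-1}$. On a cylinder, \eqref{Moser} and \eqref{boot} give
\[
\|F\|_{N-1}\lesssim\sup\big(|\p\phi|_1+f|\p\phi|_1^2\big)\|\p\phi\|_N\lesssim\e^{\frac12}\|\p\phi\|_N.
\]
We absorb this term and sum over cylinders.
\end{proof}

\subsection{Pointwise estimates}

\begin{lemma}\label{point}
On $[0,T]\times M$,
\begin{equation}\label{P}
f^{\frac12}\big(\tau_-^{\frac12}|\phi|_4+\tau_-|\p\phi|_4+\tau_+|\bp\phi|_4\mathbf 1_{r\ge1}\big)\lesssim\e_1\tau_+^\sigma.
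\end{equation}
In $\W$, with $\Psi=f^{1/2}\phi$, we also have
\begin{gather}
f^{\frac12}|\p\phi|_1\lesssim\e_1\tau_-^{-1+\sigma},\qquad f^{\frac12}\big(|\phi|_2+r|\bp\phi|_1\big)\lesssim\e_1\tau_-^{-\frac12+5\sigma},\label{W1}\\
f^{\frac12}|F|\lesssim\e_1^2r^{-\frac32}\tau_-^{-\frac32+6\sigma},\qquad|L\Psi|\lesssim\e_1r^{-\frac32+\sigma}.\label{W2}
\end{gather}
\end{lemma}

\begin{proof}
Let $(u,w)$ be one of $(\phi,\tau_-^{1/2})$, $(\p\phi,\tau_-)$, $(\bp\phi,\tau_+)$. On a cylinder $Q$, by \eqref{phi}, \eqref{boot} and Lemma~\ref{reg},
\[
\|wu\|_{L^2(Q)}\lesssim\e_1\tau_+^\delta,\qquad\big\|w|u|_N\big\|_{L^2(Q)}\lesssim\e_1\tau_+^{\beta+2}.
\]
The volume element is $f\,dt\,dr\,d\theta$, and $6(\beta+2)/N\le\delta/2$. So \eqref{GN} gives \eqref{P}.

In $\W$, we deduce from \eqref{Psi}, \eqref{Fnull} and \eqref{P} that
\begin{equation}\label{transport}
|L\Lb\Psi|_2\lesssim r^{-2}|\Psi|_4+f^{\frac12}|F|_2\lesssim\e_1r^{-\frac32+4\sigma}\tau_-^{-1}.
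\end{equation}
The fields $\p_t,\p_r,\p_\theta$ commute with $L$ and $\Lb$. Followed backwards, an integral curve of $\Lb$ stays in $\W$ until $t=0$, and $r$ increases by at most a factor $3$. Integrating \eqref{transport} along it and using \eqref{init}, we get
\[
|L\Psi|_2\lesssim\e_1r^{-\frac32+5\sigma}.
\]
Followed backwards, an integral curve of $L$ keeps $\tau_-$ constant and leaves $\W$ at a point where $r\simeq\tau_+\simeq\tau_-$. We use \eqref{P} at this point and integrate the last two estimates. This yields
\[
|\Lb\Psi|_2\lesssim\e_1\tau_-^{-1+\sigma},\qquad|\Psi|_2\lesssim\e_1\tau_-^{-\frac12+5\sigma}.
\]
Since $f^{1/2}L\phi=L\Psi-\frac\beta{2r}\Psi$, $f^{1/2}\Lb\phi=\Lb\Psi+\frac\beta{2r}\Psi$ and $f^{1/2}\Theta\phi=f^{-1}\p_\theta\Psi$, we obtain \eqref{W1}.

Inserting \eqref{W1} into \eqref{Fnull} gives the bound on $F$ in \eqref{W2}. Consequently
\[
|\Lb L\Psi|\lesssim\e_1r^{-2+\sigma}\tau_-^{-\frac12}+\e_1^2r^{-\frac32}\tau_-^{-\frac32+6\sigma},
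\]
and one more integration along $\Lb$ gives the bound on $L\Psi$.
\end{proof}

\subsection{Integrable decay in the interior}
Set $b(t)=\sup_{\I_t}|\p\phi|_1$ and $b_I=\sup_Ib$. By \eqref{P}, $b\lesssim\e_1\la t\ra^{-1+\sigma}$. Since $|F|\lesssim|\p\phi|\,|\p\phi|_1$, we have
\begin{equation}\label{Fint}
\|F\|_{L^2(\I_t)}\lesssim b(t)\la t\ra^{-1}\N(t)\lesssim\e_1^2\la t\ra^{-2+2\sigma}.
\end{equation}
This bound on $b$ is not integrable, and we now improve it.

\begin{lemma}\label{int}
For every family of non-overlapping slabs, $\sum_I\la t_I\ra^{2\delta}b_I\lesssim\e_1$.
\end{lemma}

\begin{proof}
Let $K=[t_0,\frac98t_0]\subset[0,T]$ with $t_0$ large. Put $\rho=t_0^{1/16}$, $\rho'=t_0^{1/8}$ and
\[
[u]_s=\Big(t_0^{-1}\int_K\|u\|_{L^2(M_s)}^2dt\Big)^{\frac12}.
\]
By Corollary~\ref{TT}, \eqref{loc}, Duhamel's formula and \eqref{Fint},
\[
[\phi_t]_{\rho'}\lesssim\rho't_0^{-\frac12+\delta}\Big(t_0^{-1}\N(t_0)+\int_K\|F\|_{L^2(\I_t)}dt\Big)\lesssim\e_1t_0^{-\frac{11}8+3\sigma}.
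\]
Interpolating in $t$ with $A\lesssim\e_1t_0$ gives
\[
[\phi_{tt}]_{\rho'}\lesssim[\phi_t]_{\rho'}^{1-1/N}(\e_1t_0)^{1/N}\lesssim\e_1t_0^{-\frac54}.
\]
By \eqref{Fint}, the same bound holds for $\Delta\phi=\phi_{tt}-F$. At each time in $K$ we apply Lemma~\ref{ell} to $\phi$ multiplied by the cutoff used in \eqref{loc}. The gradient of this function has $L^2$ norm $O(\e_1t_0^{-1+\delta})$. We obtain
\[
[\p\phi]_\rho\lesssim\e_1t_0^{-1-\frac\gamma{16}+\delta}.
\]

Let $\vartheta=6/N\le\delta/6$. We use \eqref{GN} and Lemma~\ref{reg} on cylinders, and then H\"older's inequality over the $O(t_0)$ slabs contained in $K$:
\[
\sum_{I\subset K}\ \sup_{I\times M_{\rho-1}}|\p\phi|_1\lesssim t_0\,[\p\phi]_\rho^{1-\vartheta}(\e_1t_0)^\vartheta\lesssim\e_1t_0^{-\frac\gamma{16}+\sigma}.
\]
In the rest of the interior, \eqref{P} gives $|\p\phi|_1\lesssim\e_1t_0^{-1-\frac1{32}+\sigma}$. As $\gamma\le\frac12$ and $\gamma\ge100\delta$, we conclude that $\sum_{I\subset K}b_I\lesssim\e_1t_0^{-4\delta}$.

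Finally, take $t_0=\frac89T(\frac{17}{18})^j$ with $j\ge0$. Every slab with $t_I$ large lies in one of the resulting intervals $K$, and we sum over $j$. The boundedly many remaining slabs are covered by \eqref{P}.
\end{proof}

\subsection{Top order estimates}

\begin{lemma}\label{top}
We have $B(t)\lesssim\e\la t\ra$ on $[0,T]$.
\end{lemma}

\begin{proof}
We treat two families at once: $\Gamma=\{\p_t\}$ with $E=A$, and $\Gamma=\{\p_t,\Omega\}$ with $E=B$. For $|J|\le N$ let
\[
\Phi=\Gamma^J\phi,\qquad R_J=-\Box\Phi-H^{\mu\nu}\p^2_{\mu\nu}\Phi.
\]

\textbf{Step 1.} The ghost weight identity. Multiply by $w\Phi_t$, where
\[
w=\exp\Big(-\int_{-\infty}^{t-r}(1+s^2)^{-\frac34}ds\Big)\simeq1.
\]
The bulk term produced by $\Box$ is non-negative, because $|\nabla r|\le1$. On the end it is comparable to $\tau_-^{-3/2}|\bp\Phi|^2$. Using the symmetry and the smallness of $H$, we obtain
\begin{equation}\label{ghost}
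\|\p\Phi(t)\|^2+\int_0^t\!\!\int_{r\ge1}\tau_-^{-\frac32}|\bp\Phi|^2\lesssim\e^2+\int_0^t\!\!\int_M\big(|R_J||\p\Phi|+|\mathrm{Err}|\big),
\end{equation}
where
\[
\mathrm{Err}=\tfrac12\p_t(wH^{\mu\nu})\p_\mu\Phi\cdot\p_\nu\Phi-\p_\mu(wH^{\mu\nu})\p_\nu\Phi\cdot\Phi_t.
\]
In $\I$ we have $|\mathrm{Err}|\lesssim b|\p\Phi|^2$. In $\W$, \eqref{W1} and Lemma~\ref{null} give $|\phi|_1\lesssim\e_1$ and
\begin{equation}\label{low}
|\p\phi|_1\lesssim\e_1f^{-\frac12}\tau_-^{-\frac34},\qquad|\bp\phi|_1+|D\phi|+|H_\omega|_1+|\bp H|\lesssim\e_1f^{-\frac12}r^{-1}.
\end{equation}
Since $\bp w=0$ and $|\p\omega|\lesssim r^{-1}$, the substitution $\p_r=L-\p_t$ shows that
\[
\p_\mu(wH^{\mu\nu})\omega_\nu=\p_t(wH_\omega)+O(|\bp H|+r^{-1}|H|)=O(\e_1r^{-1}).
\]
Writing $\p\Phi=\omega\otimes\Phi_t+O(|\bp\Phi|)$, we conclude that in $\W$
\[
|\mathrm{Err}|\lesssim\e_1\tau_-^{-\frac32}|\bp\Phi|^2+\e_1\la t\ra^{-1}|\p\Phi|^2.
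\]

\textbf{Step 2.} Commutators in the wave zone. Fix a slab $I$ and $r\ge1+t_I/2$. Let $\|\cdot\|_k$ be the $H^k$ norm in the variables differentiated by $\Gamma$. These are $t\in I$ (with $\theta$ fixed) for the first family, and $(t,\theta)\in I\times\mathbb S^1$ for the second. On the end, $\Gamma$ commutes with $\Box$ and with each $D$. Hence
\[
R_J=[\Gamma^J,H_\omega]\phi_{tt}+\sum_D[\Gamma^J,H_D]D\phi+\Gamma^JG.
\]
By Lemma~\ref{null}, \eqref{Moser} and \eqref{low},
\begin{align*}
\|H_\omega\|_N&\lesssim\|\bp\phi\|_N+f^{\frac12}r^{-1}\|\p\phi\|_N,\qquad\|H_D\|_N\lesssim f^{\frac12}\|\p\phi\|_N,\\
\|G\|_N&\lesssim\e_1r^{-\frac12}\tau_-^{-\frac34}\|\bp\phi\|_N+\e_1r^{-1}\|\p\phi\|_N.
\end{align*}
A second application of \eqref{Moser} and \eqref{low} gives
\begin{multline}\label{R}
\|R_J\|_0+\|F\|_{N-1}\\
\lesssim\e_1r^{-\frac12}\tau_-^{-\frac34}\Big(\|\bp\phi\|_N+\sum_D\|D\phi\|_{N-1}\Big)+\e_1r^{-1}\|\p\phi\|_N.
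\end{multline}
We have $\Theta=f^{-1}\Omega$ and, by the equation, $L^2\phi=2L\phi_t-F-\frac\beta r\phi_r-\Theta^2\phi$. Therefore
\[
\sum_D\|D\phi\|_{N-1}\lesssim\|\bp\phi\|_N+r^{-1}\|\p\phi\|_N+r^{-1}\|\p\Omega\phi\|_{N-1}+\|F\|_{N-1}.
\]
The last term is absorbed in \eqref{R}, and we arrive at
\[
\|R_J\|_0\lesssim\e_1r^{-\frac12}\tau_-^{-\frac34}\|\bp\phi\|_N+\e_1r^{-1}\|\p\phi\|_N+\e_1r^{-\frac32}\|\p\Omega\phi\|_{N-1}.
\]
By the Cauchy--Schwarz inequality, the integral of $|R_J||\p\Phi|$ over the region $I\times\{r\ge1+t_I/2\}$ is at most a constant times
\[
\e_1\sum_{|J'|\le N}\int_I\!\int_{r\ge1}\tau_-^{-\frac32}|\bp\Gamma^{J'}\phi|^2+\e_1\int_I\big(\la t\ra^{-1}E^2+\la t\ra^{-2}B^2\big)dt.
\]

\textbf{Step 3.} Commutators in the interior. Let $r\le1+t_I/2$. For the second family, assume for now that $r\ge1$. Then $\Gamma$ commutes with $\Box$, and \eqref{Moser} gives
\[
\|R_J\|_0\lesssim b_I\big(\|\p\phi\|_N+\|\p^2\phi\|_{N-1}\big)+\sup\big(f|\p\phi|_1^2\big)\|\p\phi\|_N.
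\]
Here $f|\p\phi|_1^2\lesssim\e_1\la t\ra^{-1}$ by \eqref{P}. By Lemma~\ref{reg}, the integral of $|R_J||\p\Phi|$ over this region is at most a constant times $(b_I+\e_1\la t_I\ra^{-1})\int_IE^2dt$.

It remains to consider the second family on $M_1$. There $\Omega$ is a smooth vector field on a compact set, and $[\Box,\Gamma^J]\phi$ involves only derivatives of $\phi$ of orders $1$ to $N+1$. By \eqref{Moser} and the \emph{first} bound of Lemma~\ref{reg},
\[
\int_I\!\int_{M_1}|R_J||\p\Phi|\lesssim\int_IA^2dt.
\]

\textbf{Step 4.} Conclusion. For $t\ge1$, partition $[0,t]$ into slabs and put $\tilde b=\sum_Ib_I\mathbf 1_I$. Then $\int_0^t\tilde b\,ds\lesssim\e_1$ by Lemma~\ref{int}. Summing \eqref{ghost} over $J$ and absorbing the terms with $\bp$, we find
\begin{align*}
A(t)^2&\lesssim\e^2+\int_0^t\big(\e_1\la s\ra^{-1}+\tilde b\big)A^2ds+\e_1\int_0^t\la s\ra^{-2}B^2ds,\\
B(t)^2&\lesssim\e^2+\int_0^t\big(\e_1\la s\ra^{-1}+\tilde b\big)B^2ds+\int_0^tA^2ds.
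\end{align*}
Let $A_*=\sup_{[0,T]}\la t\ra^{-1}A^2$ and $B_*=\sup_{[0,T]}\la t\ra^{-2}B^2$. Together with \eqref{init}, these inequalities give
\[
A_*\lesssim\e^2+\e_1(A_*+B_*),\qquad B_*\lesssim\e^2+\e_1B_*+A_*.
\]
Hence $A_*+B_*\lesssim\e^2$ if $\e_1$ is small.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition~\ref{main}]
We estimate the source term $\mathcal S$ of Proposition~\ref{conf}. On the end,
\[
\K\phi=\phi_t+\tfrac12f^{-\frac12}\big((t+r)^2L\Psi+(t-r)^2\Lb\Psi\big).
\]
In $\W$ this gives $|\K\phi|\lesssim f^{-1/2}r^2|L\Psi|+\tau_-(\tau_-|\p\phi|+|\phi|)$. By \eqref{W2},
\[
\|\tau_+F\|_{L^2(\W_t)}^2\lesssim\e_1^4\la t\ra^{-1},\qquad\|\tau_-F\|_{L^2(\W_t)}\lesssim\e_1^2\la t\ra^{-\frac32+6\sigma},
\]
and
\begin{align*}
\int_{\W_t}|F||\K\phi|&\lesssim\e_1^3\int_{\max(1,t/2)}^\infty r^{-1+\sigma}\tau_-^{-\frac32+6\sigma}dr+\|\tau_-F\|_{L^2(\W_t)}\N\\
&\lesssim\e_1^3\la t\ra^{-1+\sigma}.
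\end{align*}
In the interior, $\|\K\phi\|_{L^2(\I_t)}\lesssim\la t\ra\N$. By \eqref{Fint}, the contribution of $\I_t$ to $\mathcal S$ is $O(b\N^2)=O(\e_1^2\la t\ra^{2\delta}b)$.

Lemma~\ref{int} now gives $\int_0^t\mathcal S\,ds\lesssim\e_1^3\la t\ra^\sigma$. Proposition~\ref{conf} with $\eta=\delta/2$ yields
\[
\N(t)^2\lesssim(\e^2+\e_1^3)\la t\ra^{2\delta}.
\]
Moreover $B\lesssim\e\la t\ra$ by Lemma~\ref{top}, and $|\phi|+f^{1/2}|\p\phi|_1\lesssim\e_1$ by \eqref{P} in $\I$ and \eqref{W1} in $\W$. For $C_0$ large and then $\e$ small, each bound in \eqref{boot} therefore holds with an extra factor $\frac12$. By continuity and the continuation criterion, $T_*=\infty$.
\end{proof}

Since $5\sigma\le\kappa$, the decay \eqref{decay} follows from \eqref{P} in $\I$ and \eqref{W1} in $\W$. By \eqref{W2} and \eqref{Fint} we have $\|F\|\lesssim\e_1^2\la t\ra^{-3/2}$. This is integrable in time, so Duhamel's formula gives the free wave $\phi_+$. Theorem~\ref{thm1} is proved.

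\section{Proof of Theorem~\ref{thm2}}\label{s4}
Let $0<\beta<1$, so that $q>0$ in \eqref{Psi}. The argument takes place in $\Sigma=\{t\ge0,\ r\ge t+2\}$. This region lies in the end and contains its own past. We use the coordinates
\[
u=t-r+3\le1,\qquad v=t+r,\qquad\Lb=2\p_u,\qquad L=2\p_v.
\]

\subsection{The data and the coefficient}
Choose $h\in C_c^\infty(2,3)$ with $h\ge0$ and $h=1$ on $[\frac94,\frac{11}4]$. Set $V_1=f^{-1/2}h(r)$. Fix $d$ with $\beta<d<\min(1,2\beta)$, and put
\[
T_k=2^k,\qquad D_k=T_k^d,\qquad n_k=\big\lfloor f(T_k)D_k^{-\frac12}\big\rfloor.
\]
If $k_0$ is large, then for $k\ge k_0$ the integers $n_k$ are positive, strictly increasing and at most $T_k$. Choose $\zeta\in C_c^\infty(0,3)$ with $\zeta\ge0$ and $\zeta=1$ on $[1,2]$, and define
\[
a=\sum_{k\ge k_0}T_k^{-k}\,\zeta(r-T_k)\,e^{in_k\theta}.
\]
This function and all its derivatives decrease rapidly.

\subsection{Estimates on the radial wave}

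\begin{lemma}\label{V}
In $\Sigma$, the wave $V$ is independent of $\theta$ and vanishes for $u\le0$. For $0\le u\le1$ and $v\ge3$ we have $V_t\ge0$ and $Q_0(V,V)\ge0$. If in addition $\frac12\le u\le\frac34$, then
\[
V_t\ge\tfrac12\e f^{-\frac12},\qquad Q_0(V,V)\ge\tfrac\beta{32}\e^2f^{-1}r^{-1}.
\]
\end{lemma}

\begin{proof}
The first assertions follow from uniqueness and finite speed of propagation. The function $\Psi=\e^{-1}f^{1/2}V$ solves $L\Lb\Psi=q\Psi$ with data $(0,h)$. Iterating d'Alembert's formula shows that $\Psi\ge0$. Integration along $L$ then gives $\Lb\Psi\ge h(3-u)\ge0$. Thus $\Psi$ is non-decreasing in $u$, and $\Psi\ge\frac18$ for $u\ge\frac12$. Integration along $\Lb$ from $u=0$ gives $0\le L\Psi\le\frac12q\Psi\le\frac\beta{4r}\Psi$. Consequently
\[
V_t\ge\tfrac12\e f^{-\frac12}h(3-u),\qquad\Lb V\ge\e f^{-\frac12}h(3-u),\qquad-LV\ge\e f^{-\frac12}\tfrac\beta{4r}\Psi.
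\]
The lemma follows, because $Q_0(V,V)=-LV\,\Lb V$.
\end{proof}

\subsection{End of the proof}
Let $k\ge k_0$ be large, and write $T,D,n$ for $T_k,D_k,n_k$. Suppose that \eqref{ex} has a smooth solution on $[0,2T]\times M$. Then $U=e^W$ solves the linear equation
\[
-\Box U=-iQ_1(V,U)+a\,Q_0(V,V),\qquad(U,U_t)_{|t=0}=(1,0).
\]

\textbf{Step 1.} An upper bound. In $\Sigma$ the Fourier modes decouple, since $V$ is radial. Hence
\[
U=1+\sum_{j\ge k_0}U_j(t,r)e^{in_j\theta},
\]
and $U_j=0$ if $u\le0$ or $v\le2T_j-3$. Let $v_0=2T-3$ and consider the rectangle $[0,1]\times[v_0,v_0+D]$. On it $t\le2T$, $T-\frac12\le r\le2T$, and $U_j=0$ for $j>k$.

At each point of the rectangle, $U$ is thus a polynomial in $z=e^{i\theta}$ with constant term $1$. Since $U=e^W$, it has no zero on the unit circle and has winding number zero. By the argument principle, all its roots lie outside the closed unit disc. Its leading coefficient, if non-zero, is the reciprocal of their product up to sign. Therefore
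\begin{equation}\label{upper}
|U_k|<1\quad\text{on the rectangle.}
\end{equation}

\textbf{Step 2.} A lower bound. By \eqref{Psi}, the function $\psi=f^{1/2}U_k$ solves
\[
4\psi_{uv}+\mathfrak m\psi=P\psi+S,\qquad\psi_{|u=0}=\psi_{|v=v_0}=0,
\]
where, by Lemma~\ref{V},
\[
\mathfrak m=\frac{n^2}{f^2},\qquad P=\frac nfV_t+q\ge0,\qquad S=f^{\frac12}T^{-k}\zeta(r-T)Q_0(V,V)\ge0.
\]
Let $\J y(u,v)=\frac14\int_0^u\int_{v_0}^vy$. The choice of $n$ ensures that, for large $k$,
\[
\J(\mathfrak m)\le\frac{Dn^2}{4f(T-\frac12)^2}\le\frac13.
\]
If $y\ge0$, then $\J y$ is non-decreasing in both variables, so $\J(\mathfrak m\J y)\le\frac13\J y$. It follows that
\[
\mathcal Ry:=\sum_{j\ge0}(-\J\mathfrak m)^j\J y\ge\Big(1-\sum_{j\ge1}3^{-j}\Big)\J y=\tfrac12\J y.
\]
The equation reads $\psi=\mathcal R(P\psi+S)$. Its Volterra series converges, and gives
\[
\psi=\sum_{j\ge0}(\mathcal RP)^j\mathcal RS\ge\sum_{j\ge0}\big(\tfrac12\J P\big)^j\tfrac12\J S.
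\]

Below, $c>0$ denotes constants independent of $k$ and $\e$. By Lemma~\ref{V}, $S\ge c\e^2T^{-k-2}$ when $\frac12\le u\le\frac58$ and $1\le r-T\le2$. On this set $v-v_0=2(r-T)+u\le5$. Thus on $[\frac58,\frac34]\times[v_0+5,v_0+D]$ we have
\[
\J S\ge c\e^2T^{-k-2},\qquad P\ge P_0:=c\e nT^{-\frac{3\beta}2}.
\]
We keep only this smaller rectangle in the iterated integrals, and obtain
\[
\psi(\tfrac34,v_0+D)\ge c\e^2T^{-k-2}\sum_{j\ge0}\frac1{(j!)^2}\Big(\frac{P_0(D-5)}{64}\Big)^j.
\]
Now $\sum_jx^j/(j!)^2\ge\cosh\sqrt x$, and $P_0(D-5)\ge c\e T^{(d-\beta)/2}$. Hence
\begin{equation}\label{lower}
U_k(\tfrac34,v_0+D)\ge c\e^2\,2^{-k(k+3)}\exp\big(c\e^{\frac12}2^{k(d-\beta)/4}\big).
\end{equation}

\textbf{Step 3.} Conclusion. For any $\e>0$, the right side of \eqref{lower} tends to infinity with $k$. This contradicts \eqref{upper}, so the solution is not global. For small $\e$, the contradiction already occurs when $T_k\simeq\e^{-4/(d-\beta)}$. Indeed, the exponent in \eqref{lower} is then of order $\e^{-1/2}$, while $k^2\simeq|\log\e|^2$. This gives the bound on the lifespan and completes the proof of Theorem~\ref{thm2}.

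\end{document}
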